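# Complete saturation and unimodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Kuperberg asked whether every body in a homogeneous space has a completely saturated packing and a completely reduced covering. We show that each statement holds if and only if the group of allowed isometries is unimodular. In the non-unimodular case even $n$-saturated packings and $n$-reduced coverings can fail to exist. We also extend Kuperberg's theorem on uniformly recurrent dense packings to all bodies in all unimodular homogeneous spaces.

## 1. Introduction

Let $X$ be a connected Riemannian manifold and $G\le \operatorname{Isom}(X)$ a closed transitive group. Then $G$ is a Lie group with finitely many components, and it acts properly. Fix $o\in X$ and put $|g|=d(o,go)$. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls.

A *body* is a nonempty compact set $K\subset X$ equal to the closure of its interior. Its *copies* are the sets $gK$, $g\in G$. A packing is a set of copies with disjoint interiors. It is *$n$-saturated* if no set of fewer than $n$ members can be replaced by a larger set. A covering is *$n$-reduced* if no set of at most $n$ members can be replaced by a smaller set. *Completely* saturated or reduced means that this holds for every $n$.

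### Previous results

- Fejes Tóth, Kuperberg and Kuperberg [FKK] proved that every body in $\mathbb R^d$ or $\mathbb H^d$ has $n$-saturated packings and $n$-reduced coverings for all $n$. They obtained complete saturation and reduction for self-nesting bodies in $\mathbb R^d$.
- Kuperberg [K] proved that every body in $\mathbb R^d$ has a uniformly recurrent dense packing. For a self-nesting body, he showed that every such packing is limit-equivalent to a completely saturated one. His Question 1 asks whether all bodies have completely saturated packings and completely reduced coverings in $\mathbb R^d$, in $\mathbb H^d$, and in "other homogeneous spaces".
- Bowen [B] answered this affirmatively for $\mathbb R^d$ and $\mathbb H^d$. He noted that his proof works for unimodular groups having cocompact lattices with arbitrarily large fundamental domains. More recently, Bowen, Michelen and Perkins [BMP] proved complete saturation for the densest weak Poisson factor packings of balls in $\mathbb H^d$.

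To my knowledge, Bowen's is the most general existence theorem, and no counterexample was known in any homogeneous space.

### New results

**Theorem A.** *The following are equivalent.*

1. *$G$ is unimodular.*
2. *Every body has a completely saturated packing.*
3. *Every body has a completely reduced covering.*
4. *Every body has an $n$-saturated packing for every $n$.*
5. *Every body has an $n$-reduced covering for every $n$.*

*If $G$ is not unimodular, the counterexample to (5) can be chosen connected. So can the counterexample to (4) when $\dim X\ge3$.*

Full isometry groups of homogeneous surfaces are unimodular. So for $G=\operatorname{Isom}(X)$ the theorem also holds if bodies are required to be connected.

**Example.** Give $\mathbb R^3$ the metric $e^{-2z}dx^2+e^{-4z}dy^2+dz^2$. Its Ricci eigenvalues $-3,-6,-5$ are distinct, so point stabilizers are finite. The identity component of the isometry group therefore consists of the maps $(x,y,z)\mapsto(e^tx+a,e^{2t}y+b,z+t)$, and it is not unimodular. Thus some connected body in this space has no completely saturated packing by congruent copies.

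For the second theorem, let $A\le G$ be closed, transitive and unimodular. We regard packings and locally finite coverings as counting measures on the space of copies, with the vague topology. Two of them are *limit-equivalent* if they have the same $A$-orbit closure. One is *uniformly recurrent* if its orbit closure is compact and minimal.

Put $m_P(F)=\sum_{C\in P}\operatorname{vol}(C\cap F)$. Following [BR], the *density* of an $A$-invariant random packing or covering is $\mathbb E\,m_P(F)/\operatorname{vol}F$, which does not depend on $F$. Call a packing *dense* if its orbit closure carries an invariant probability measure of maximal density.

**Theorem B.** *Let $K$ be any body.*

1. *Invariant random packings of maximal density exist, and they are almost surely completely saturated.*
2. *Every uniformly recurrent dense packing is limit-equivalent to a completely saturated one.*
3. *If $A$ is amenable, some packing is uniformly recurrent, dense and completely saturated.*

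*The same holds for coverings, with minimal density and complete reduction.*

When $A$ is the translation group of $\mathbb R^d$, averaging over large balls shows that a packing of maximal density is dense in our sense. So Theorem B contains Kuperberg's theorem, without the self-nesting hypothesis. That Euclidean case can also be deduced from [B]. What Theorem B adds is that no lattice is needed, so it applies, for instance, to nilpotent groups without rational forms.

The main contribution is the negative half of Theorem A. We build a body whose copies assemble into rigid groups, each carrying a label in $\{0,1,\dots,\infty\}$. Non-unimodularity lets each group "read" the labels of many groups while being read by few. Local optimality then forces most readings to be correct. Our rules make the label $\infty$ suboptimal, and make every finite label exceed some other label. This is impossible.

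## 2. The unimodular case

We prove Theorem B by Bowen's local improvement method, with a thinned Poisson process in place of his lattice.

Normalize Haar measure on $A$ so that it projects to volume on $X$. By unimodularity, $\int_A 1_F(ax)\,da=\operatorname{vol}F$ for every $x\in X$. Hence every copy $C$ satisfies
$$\int_A\operatorname{vol}(aC\cap F)\,da=\operatorname{vol}K\cdot\operatorname{vol}F.\tag{2.1}$$

**Part 1.** The space of packings is compact, and $m_P(F)$ is continuous in $P$ for bounded $F$. So there is an invariant random packing $P$ of maximal density.

Suppose that, for some $r$ and $n$, with positive probability $P$ can be improved by removing and adding at most $n$ copies inside $B(o,r)$. By the Jankov–von Neumann selection theorem, choose such an improvement measurably, doing nothing if none exists.

Take an independent Poisson process on $A$ with Haar intensity. Keep a point $a$ if no other point $a'$ has $d(ao,a'o)\le3r$. The kept points have some intensity $c>0$. At each kept $a$, apply the $a$-translate of the improvement chosen for $a^{-1}P$. These changes occur in disjoint balls, so the result is an invariant random packing. By (2.1), its density exceeds that of $P$ by
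$$c\operatorname{vol}K\cdot\mathbb E[\#\text{added}-\#\text{removed}]>0,$$
a contradiction.

For coverings, first apply this result to small balls. Doubling their radii gives a covering. Enclosing each doubled ball in a copy of $K$, with an independent Haar-random orientation, gives an invariant covering by $K$ of finite density. Coverings form a closed set, density is lower semicontinuous, and its sublevel sets are tight by Markov's inequality. So a minimizer exists, and the same improvement argument applies.

**Part 2.** By Part 1, the orbit closure contains a completely saturated packing (or completely reduced covering). Minimality gives limit-equivalence.

**Part 3.** Let $\delta$ be the optimal density, $r=\operatorname{diam}K$, and $F^{s}$ the closed $s$-neighbourhood of $F$. The strong Følner condition [EG], inverted using unimodularity, gives compact sets $F\subset X$ with $\operatorname{vol}F^{2r}/\operatorname{vol}F$ arbitrarily close to $1$.

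Let $P$ be completely saturated. We can replace its members meeting $F^r$ by the members of any other packing that meet $F$. Comparing with an optimal random packing gives $m_P(F^{2r})\ge\delta\operatorname{vol}F$. This inequality passes to the orbit closure of $P$.

A minimal subset of that closure carries an invariant probability measure, by amenability. The inequality shows that this measure has density $\delta$, and Part 1 finishes the proof.

For a completely reduced covering, the corresponding replacement gives $m_P(F)\le\delta\operatorname{vol}F^{2r}$ for all compact $F$. This also makes the orbit closure compact, and the rest is unchanged. ∎

Taking $A=G$ proves (1)⇒(2),(3) in Theorem A. Clearly (2)⇒(4) and (3)⇒(5). It remains to disprove (4) and (5) for non-unimodular $G$.

## 3. Tools for the non-unimodular case

From now on $G$ is not unimodular, so $\dim X\ge2$. Let $G_0$ be the identity component. Write $\operatorname{vol}$ also for left Haar measure, with
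$$\operatorname{vol}(Eg)=\Delta(g)\operatorname{vol}E,\qquad \Delta(g)=|\det\operatorname{Ad}g|^{-1}.$$
The level sets of $\Delta$ are nowhere dense. If $\Delta(g)\ne1$, then $g$ fixes no point of $X$, and its centralizer is nowhere dense.

Fix a left-invariant Riemannian distance $d$ on $G$, infinite between components. Scale it so that $|g|\le d(e,g)$ and the injectivity radius exceeds $2$.

### Many children, few parents

The following imbalance is reminiscent of the tile in [B] that has more indentations than protrusions.

**Lemma 1.** *Let $B\subset G$ be a compact symmetric neighbourhood of $e$, and let $\lambda>0$. There are a finite set $Y\subset G$ and an integer $m\geq 1$ such that:*

- *the sets $B$ and $yB$ ($y\in Y$) are pairwise disjoint;*
- *$BY^{-1}$ is covered by $m$ left translates of $B$;*
- *$|Y|\ge\lambda m$.*

*Proof.* Take $a$ with $\Delta(a)$ large. Let $Y\subset Ba$ be maximal such that the sets $yB$ are disjoint. They miss $B$ because $\Delta(a)$ is large. Maximality gives $BaB\subset YB^3$, so $|Y|\ge\operatorname{vol}(BaB)/\operatorname{vol}B^3$.

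We have $BY^{-1}\subset E:=(BaB)^{-1}$. With constants depending only on $B$,
$$\operatorname{vol}E=\int_{BaB}\Delta^{-1}\le C\Delta(a)^{-1}\operatorname{vol}(BaB).$$
Choose a symmetric neighbourhood $V$ of $e$ with $V^2\subset B$, and a maximal disjoint family of sets $xV$, $x\in E$. The corresponding sets $xB$ cover $E$, and their number $m$ is at most $\operatorname{vol}(EV)/\operatorname{vol}V$. Finitely many right translates of $B$ cover $BV$, so $\operatorname{vol}(EV)\le C'\operatorname{vol}E$. Thus $|Y|/m\to\infty$ as $\Delta(a)\to\infty$. ∎

### Generic maps

Call a set *thin* if its one-dimensional Hausdorff measure $\mathcal H^1$ is zero. We need thin sets that accommodate every configuration of a given kind after a small motion. The idea goes back to Erdős and Kakutani [EK], and the use of Baire category is in the spirit of [Kö].

We use two standard facts. Every nonempty compact metrizable space is a continuous image of the Cantor set $\Theta$. A closed $\mathcal H^{n-1}$-null subset of an $n$-manifold disconnects no connected open set [HW].

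Let $M$ be $X$ or $G$, and let $V\subset M$ be open and nonempty. A property is *generic* if it holds on a comeagre subset of $C(\Theta,V)$. Let $\phi_\theta,\psi_\theta$ be continuous families of homeomorphisms of $M$, and write $x^\phi(\theta)=\phi_\theta(x(\theta))$.

**Lemma 2.** *Let $\mathcal A\subset G$ be compact and thin. Let $\mathcal N\subset\Theta\times M$ be closed, with nowhere dense fibres over $\Theta$. For generic $x\in C(\Theta,V)$:*

*(a) the graph of $x$ misses $\mathcal N$;*

*(b) $\mathcal A\,x^\phi(\Theta)$ is thin;*

*(c) $x^\psi(\theta')\notin\mathcal A\,x^\phi(\theta)$ whenever $\theta\ne\theta'$.*

*Proof.* (a) The condition is open. For density, choose for each $\theta$ a point near $x(\theta)$ outside the fibre. That point also works for nearby parameters, so a finite clopen partition gives the required approximation.

(b) The maps $x$ for which $x^\phi$ takes finitely many values are dense, and for these the set is thin. For each $n$, having one-dimensional Hausdorff content less than $1/n$ is an open condition.

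(c) Fix disjoint clopen sets $U,U'$. The condition for all $\theta\in U$ and $\theta'\in U'$ is open. For density, make $x^\phi$ finite-valued on $U$, then apply (a) on $U'$. There are only countably many such pairs $U,U'$. ∎

**Lemma 3.** *Let $\mathcal A\subset G$ be compact and thin, $h_1,\dots,h_L:\Theta\to G$ continuous, and $V\subset X$ open and nonempty. There is a continuous $x:\Theta\to V$ with the following properties, where $z_i(\theta)=h_i(\theta)x(\theta)$ and $Z=\bigcup_i z_i(\Theta)$:*

- *$\mathcal AZ$ is thin;*
- *if $sz_i(\theta)=z_j(\theta')$ with $s\in\mathcal A$, then $\theta=\theta'$ and $sh_i(\theta)=h_j(\theta)$.*

*Proof.* Lemma 2(b),(c) give everything but the last equality. For that, apply Lemma 2(a) to each of the closed sets
$$\{(\theta,x): sh_i(\theta)x=h_j(\theta)x\text{ for some }s\in\mathcal A\text{ with }d(sh_i(\theta),h_j(\theta))\ge1/n\}.$$
Each fibre is the union of the fixed-point sets of the elements of a compact thin set $\mathcal A'\not\ni e$. It suffices to show that this union has volume zero.

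Suppose $s_0x_0=x_0$ with $s_0\ne e$. Since $s_0$ is an isometry, its derivative at $x_0$ is not the identity. Apply the implicit function theorem to a suitable coordinate of the equation $sx=x$. Near $(s_0,x_0)$, it expresses one coordinate of $x$ as a smooth function of $s$ and the other coordinates. So the union is covered by countably many Lipschitz images of subsets of $\mathcal A'\times[0,1]^{\dim X-1}$. This product is $\mathcal H^{\dim X}$-null. ∎

**Lemma 4.** *Let $\mathcal I$ be a countable compact metrizable space. For generic $f\in C(\mathcal I,G_0)$ the following hold, with all letters ranging over $f(\mathcal I)$.*

*(M1) $\Delta\circ f$ is injective.*

*(M2) If $a^{-1}b=a'^{-1}b'\ne e$, then $a=a'$ and $b=b'$.*

*(M3) If $a_1^{-1}b_1a_2^{-1}b_2a_3^{-1}b_3=e$ and $a_i\ne b_i$ for all $i$, then $b_1=a_2$.*

*Proof.* The values of $f$ at finitely many points can be perturbed independently. So (M1) is generic. By analyticity, it is also generic that the values satisfy no word relation other than the laws of $G_0$. Applying $\Delta$ shows that every letter in a law has exponent sum zero. This gives (M2).

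In (M3), if $b_2=a_3$ or $b_3=a_1$, cancellation and (M2) give $b_1=a_2$. Suppose none of these three equalities holds. Exponent sums then force $(b_1,b_2,b_3)=(a_3,a_1,a_2)$, with the $a_i$ distinct. Substituting $a_3=e$ turns the word into the commutator of $a_1$ and $a_2$. It is not a law, since $G_0$ is nonabelian. ∎

### Types and descent

Let $J$ be a finite set of *slots*, and let $k\ge1$. Give $\overline{\mathbb N}=\{0,1,\dots,\infty\}$ its compact topology, and let $\bot$ be an extra isolated point, meaning "empty". For a vector of *readings* $(t_j)\in(\overline{\mathbb N}\cup\{\bot\})^J$, let $\mu$ be its $k$-th smallest finite entry. Put $\mu=\infty$ if there are fewer than $k$ finite entries.

A *type* $t$ is a vector of readings marked either *ordinary* or *starred*, where the star is allowed only if $\mu=\infty$. Its *label* is
$$\ell(t)=\mu+1\ \text{ if ordinary},\qquad \ell(t)=0\ \text{ if starred}.$$
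The space of types is countable and compact, and $\ell$ is continuous.

**Lemma 5.** *There is no nonempty collection of objects, each having a type, such that:*

*(i) every label is finite;*

*(ii) the readings of each object differ in fewer than $k$ slots from some vector $\tau$, whose entries are $\bot$ or labels of objects, with at least $2k$ entries being labels.*

*Proof.* Take an object of least label. It has more than $k$ finite readings, so it is ordinary. One of its $k$ smallest finite readings agrees with $\tau$. That reading is the label of an object, and it is less than $\mu+1$. ∎

## 4. A body with no $n$-saturated packing

We describe a packing by a set $P\subset G$, choosing one $g$ for each copy $gK$.

### 4.1 The rules

Let $B=\bar B(e,4)\subset G$ and $D=\dim G$. Let the integer $C_0$ bound the size of a $\frac12$-separated subset of $B$. Choose a finite set $\Sigma\subset B(e,3)$ whose open $\frac18$-balls cover $B(e,3)$, and put $C_1=|\Sigma|$. Take $Y,m$ from Lemma 1 with $\lambda=48C_0^2C_1$, and put $Q=|Y\Sigma|$.

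The slots are $J=Y\Sigma\times\{1,\dots,Q\}$. To the slot $j=(y',s)$ attach the balls
$$U_j=B\Big(y',\frac{Q+s}{8Q}\Big),\qquad U_j^+=B\Big(y',\frac{Q+s+1}{8Q}\Big).$$
Their radii lie in $(\frac18,\frac38]$. Put
$$E=mC_0C_1Q,\qquad \kappa=8C_0E+1,\qquad W=\kappa+2Q+1,$$
$$k=2W,\qquad W_0=2|J|+W,\qquad N=8C_0^2DW_0 .$$
The choice of $\lambda$ gives $|Y|Q\ge2k$.

Choose $R\ge2$ with $|\gamma|\le R-1$ for all $\gamma\in YB$. Then choose $0<\rho<1/(10Q)$ such that
$$d(u\gamma,\gamma)<1/(8Q)\quad\text{whenever } d(e,u)<\rho,\ |\gamma|\le R.\tag{4.1}$$

A type $t$ has the following *layers*, at most $2W_0$ in all:

- $W_0$ base layers;
- for each slot $j$, two layers if $t_j=\bot$, and one layer otherwise;
- $W$ bonus layers if $t$ is starred.

Choose $x_1,\dots,x_N$ in the Lie algebra, with no $D+1$ of them on an affine hyperplane. Let $\delta>0$ be small and $\eta=\delta^2$. Apply Lemma 4 to the space of triples $(t,i,l)$, where $t$ is a type, $1\le i\le N$, and $l$ is a layer of $t$. Take $f(t,i,l)$ within $\eta$ of $\exp(\delta x_i)$.

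The points $f(t,i,l)$ with fixed $t$ form the *molecule* $F_t$. We call $i$ the *site* of the point. We take $\delta$ so small that $\eta<\rho$, all molecules lie in $B(e,\rho/2)$, and $d(ua,a)\le2\eta$ for $u\in B(e,\eta)$ and $a\in F_t$.

A *fragment* is a nonempty subset $\alpha$ of some $F_t$. It determines $t$, so it has readings and a label. Its *width* is the number of sites it meets, and it is *big* if its width is at least $N/(4C_0)$. A layer is *present* if $\alpha$ meets it. A *placed fragment* $(g,\alpha)$ has *frame* $g$ and point set $g\alpha$.

Call $(g,\alpha)$ and $(h,\beta)$ *compatible* if $d(g\alpha,h\beta)\ge1$ and the following holds in both directions:

> $(*)$ If $\beta$ is big, $h\in gU_j$, and a layer of slot $j$ is present in $\alpha$, then the $j$-th reading of $\alpha$ equals the label of $\beta$.

Compatibility is a closed, left-invariant condition, and it passes to subfragments.

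**Lemma 6.** *For small $\delta$ the following holds. If two placed fragments are at distance at least $1$, then at most $D$ sites of the first contain a point at distance less than $1+10\eta$ from the second.*

*Proof.* Suppose this fails along a sequence $\delta\to0$. We may assume that the first frame is $e$ and that the same $D+1$ sites occur throughout. At these sites take points $u_i$ of the first fragment, and points $v_i$ of the second with $d(u_i,v_i)<1+10\delta^2$.

Along a subsequence, all the $v_i$ converge to one point $v$ with $d(e,v)=1$. Let $\xi\ne0$ be the differential of $d(\cdot,v)$ at $e$. For any two of our sites,
$$-10\delta^2\le d(u_j,v_i)-d(u_i,v_i)=\delta\,\xi(x_j-x_i)+o(\delta).$$
So $\xi$ is constant on $D+1$ of the $x_i$, a contradiction. ∎

Fix such a $\delta$.

### 4.2 Realizing the rules with one body

**Proposition 7.** *There is a body $K$, connected if $\dim X\ge3$, with the following properties.*

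*(a) Every packing is a union of placed fragments, called clusters, at mutual distance at least $1$. Any two clusters with at least two points each are compatible.*

*(b) Let a packing $P$ be a union of placed fragments at mutual distance at least $1$. Suppose $(gu,\alpha)$ is compatible with all of them for every $u\in B(e,\eta)$. Then $P\cup gu\alpha$ is a packing for some such $u$.*

*Proof.* **Step 1: the allowed relative positions.** A *request* is a list $(\alpha,(h_1,\beta_1),\dots,(h_n,\beta_n))$ such that:

- the $h_i$ are $\frac12$-separated and $|h_i|\le2R+4$;
- each $(h_i,\beta_i)$ is compatible with $(u,\alpha)$ for every $u\in B(e,\eta)$.

Requests form a compact metrizable space. Parametrize it by $\omega\in\Theta$. Let $\Lambda$ be the countable group generated by all molecules.

Choose a generic continuous $u:\Theta\to B(e,\eta)$. Put $q_i(\omega)=u(\omega)^{-1}h_i(\omega)$ on the clopen set where $h_i$ is defined. Countably many applications of Lemma 2 give, for all $i,j$:

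- (G1) the image of $q_i$ is thin;
- (G2) $q_i(\omega)\notin\Lambda q_j(\omega')^{\pm1}\Lambda$ if $\omega\ne\omega'$;
- (G3) $\Delta(q_i(\omega)q_j(\omega))\notin\Delta(\Lambda)$;
- (G4) $q_i(\omega)^{-1}vq_i(\omega)\notin\Lambda$ if $v\in\Lambda$ and $\Delta(v)\ne1$.

Here (G1) uses part (b), (G2) uses part (c), and the others use part (a). Define
$$S=\bigcup_t\{a^{-1}b: a,b\in F_t,\ a\ne b\},\qquad \mathcal A_+=\bigcup_{\omega,i}\alpha(\omega)^{-1}q_i(\omega)\beta_i(\omega),$$
and $\mathcal A=S\cup\mathcal A_+\cup\mathcal A_+^{-1}$. The set $\mathcal A$ is compact, symmetric and thin. By (M1) and (G3) with $i=j$, we have $\Delta\ne1$ on $\mathcal A$, so its elements have no fixed points. Elements of $\mathcal A_+^{\pm1}$ have distance at least $1$ from $e$.

**Step 2: the body.** We construct $K\subset\bar B(o,R+1)$ such that
$$\gamma\in\mathcal A\ \Longrightarrow\ \gamma K^\circ\cap K^\circ=\emptyset,\qquad\text{with the converse when }|\gamma|\le R.\tag{4.2}$$
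Parametrize $\{|\gamma|\le R\}$ by $\gamma(\theta)$, $\theta\in\Theta$. Apply Lemma 3 to the two maps $e$ and $\gamma(\theta)$, with $V=B(o,\frac14)$. Let $Z_0\subset Z$ consist of the points $x(\theta)$ and $\gamma(\theta)x(\theta)$ with $\gamma(\theta)\notin\mathcal A$. The lemma gives $\mathcal AZ_0\cap Z=\emptyset$. If $\dim X=2$, put $Z'=\overline{Z_0}$.

If $\dim X\ge3$, we add arcs inside $B(o,R+\frac12)$. Every element of $\mathcal A$ moves every point of this ball by more than some $c>0$. Suppose $\Gamma$ is a finite union of smooth arcs with $\mathcal A\Gamma\cap(Z\cup\Gamma)=\emptyset$. The compact set $\mathcal A(Z\cup\Gamma)$ misses $Z_0\cup\Gamma$. It is $\mathcal H^2$-null, so it disconnects no ball. Any arc of diameter less than $c$ that avoids it can be added to $\Gamma$, preserving the hypothesis.

Proceeding along a chain of small balls, we can therefore join two points of $Z_0$ within any connected open subset of $B(o,R+\frac12)$ containing them. Take a dense sequence in $Z_0$, and join each term to a nearest predecessor, by paths whose diameters tend to zero. Let $Z'$ be the union of $\overline{Z_0}$ and these paths. It is compact and connected.

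In either case, put
$$r(z)=\tfrac12\min\{1,d(\mathcal Az,Z')\},\qquad O=\bigcup_{z\in Z'}B(z,r(z)),\qquad K=\overline O.$$
The function $r$ is positive on $Z_0$ and on the paths. So $K$ is a body, and it is connected if $\dim X\ge3$.

For $s\in\mathcal A$ and $z,z'\in Z'$, symmetry of $\mathcal A$ gives $r(z)+r(z')\le d(sz,z')$. Hence $sO\cap O=\emptyset$, and so $sK^\circ\cap K^\circ=\emptyset$. If $\gamma(\theta)\notin\mathcal A$, then both $x(\theta)$ and $\gamma(\theta)x(\theta)$ lie in $O$. This proves (4.2).

**Step 3: proof of (b).** Translate so that $g=e$. The fragment $\alpha$ and the placed fragments with $|h|\le2R+4$ form a request $\omega$. Take $u=u(\omega)$. The position of a new point relative to any other point either lies in $\mathcal A$ or has $|\cdot|>2R+2$. So no two copies overlap.

**Step 4: proof of (a).** If $g\ne h$ in $P$ and $d(g,h)<1$, then $g^{-1}h\in S$ by (4.2), so $d(g,h)<\rho$. Thus having distance less than $1$ is an equivalence relation on $P$.

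Within a class, (M2) gives a unique expression $g^{-1}h=a(g,h)^{-1}a(h,g)$ with both letters in one molecule. Applying (M3) to triples of points shows that $a(g,h)=a(g)$ is independent of $h$. So all the $a(g)$ lie in one molecule, and $ga(g)^{-1}$ is constant. The class is therefore a placed fragment. For a one-point class, choose any such description.

Let $(g,\alpha)$ and $(h,\beta)$ be clusters with at least two points each, and put $\gamma=g^{-1}h$. If $|\gamma|>R-1$, then $(*)$ is vacuous. Otherwise (4.2) gives $\alpha^{-1}\gamma\beta\subset\mathcal A_+\cup\mathcal A_+^{-1}$. So for each $(a,b)\in\alpha\times\beta$ we can write
$$a^{-1}\gamma b=(a'^{-1}q_i(\omega)b')^{\pm1},\qquad a'\in\alpha(\omega),\ b'\in\beta_i(\omega).$$
By (G2) and (G3), neither $\omega$ nor the sign depends on $(a,b)$. Exchanging the clusters if necessary, assume the sign is $+$. By (4.1), $d(q_i(\omega),\gamma)<\frac14$. The $q_i(\omega)$ are $\frac12$-separated, so $i$ is also fixed. Write $q=q_i(\omega)$.

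For fixed $a$ and distinct $b_1,b_2\in\beta$ we get
$$b_1^{-1}b_2=b_1'^{-1}\,q^{-1}(a_1'a_2'^{-1})q\,b_2'.$$
By (G4) and (M1), $a_1'=a_2'$, and then (M2) gives $b_1'=b_1$. So $b'=b$ always, and $a^{-1}\gamma=a'^{-1}q$. Comparing two elements of $\alpha$ and using (M2) again gives $a'=a$ and $\gamma=q$.

Our clusters are thus a translate of a pair of subfragments of the compatible pair $(u(\omega),\alpha(\omega))$, $(h_i(\omega),\beta_i(\omega))$. Hence they are compatible. ∎

### 4.3 Every packing can be improved

Suppose that a packing $P$ by $K$ is $(3W_0N+1)$-saturated. Every modification below removes at most $3W_0N$ points. Frames of distinct clusters are more than $\frac34$ apart.

*Clearing at $g$* means deleting, from each cluster with frame $p$, the layers of every slot $j$ with $g\in pU_j^+$. Afterwards $(*)$ holds from each old cluster towards any new fragment with frame in $B(g,\eta)$.

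Each affected frame $p$ lies in $gBY^{-1}$, so there are at most $mC_0$ of them. The sets $yB$ are disjoint, so each has at most $C_1Q$ affected slots. Therefore **clearing deletes at most $2EN$ points**.

**Claim 1.** *Every ball $B(g,3)$ contains the frame of a big cluster.*

Otherwise, delete all clusters with frames in this ball. They have at most $C_0\cdot\frac N{4C_0}\cdot2W_0=\frac12W_0N$ points. Clear at $g$, losing at most $2EN<\frac12W_0N$ more. By Proposition 7(b), we can now insert all $W_0N$ base points of a molecule. This is an improvement, which proves the claim.

Fix a big cluster $v$ with frame $g$, type $t$, width $w$, and $L$ layers present. Let $\tau_j$ be the label of the big cluster with frame in $gU_j^+$, or $\bot$ if there is none. Such a cluster is unique and differs from $v$. Claim 1, applied to the balls $B(gy,3)$, shows that at least $|Y|Q\ge2k$ entries of $\tau$ are labels.

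Call slot $j$ *marginal* if that frame lies in $g(U_j^+\setminus U_j)$. Each $y'\in Y\Sigma$ has at most one marginal slot, so there are at most $Q$ in all. Proposition 7(a) gives:
$$\text{if $j$ is not marginal and one of its layers is present in $v$, then }\tau_j\in\{\bot,t_j\}.\tag{4.3}$$

**Claim 2.** *Let $\mathcal L$ be a set of layers of a type $t'$. Suppose $\tau_j\in\{\bot,t'_j\}$ whenever $\mathcal L$ contains a layer of slot $j$. Then $|\mathcal L|\le L+\kappa$.*

By Lemma 6, at least $w-C_0D$ sites of $v$ contain a point at distance at least $1+10\eta$ from all other clusters. Let $\alpha'\subset F_{t'}$ consist of the layers $\mathcal L$ at these sites. Delete $v$ and clear at $g$.

For $u\in B(e,\eta)$, each point of $gu\alpha'$ is within $4\eta$ of the old points at its site, so the distance condition holds. By (4.1), $guU_j\subset gU_j^+$, so $(*)$ holds from the new fragment towards the old ones. Proposition 7(b) lets us insert it. Saturation gives
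$$(w-C_0D)|\mathcal L|\le wL+2EN .$$
Since $w\ge N/(4C_0)$ and $|\mathcal L|\le2W_0$, this gives $|\mathcal L|\le L+8C_0E+1$, as claimed.

**Claim 3.** *The label of $v$ is finite.*

Otherwise $t$ is ordinary with $\mu=\infty$, and there is a starred type $t'$ with the same readings. Take the layers present in $v$, discard those of marginal slots, and add the bonus layers. By (4.3), Claim 2 applies. But this set has at least $L-2Q+W=L+\kappa+1$ layers.

**Claim 4.** *The readings of $v$ differ from $\tau$ in fewer than $k$ slots.*

Suppose they differ in $h$ slots. Let $\mathcal L$ consist of all layers of the ordinary type with readings $\tau$. We compare $\mathcal L$ with the layers present in $v$.

In a non-marginal slot, $\mathcal L$ has at least as many layers, and strictly more if $t_j\ne\tau_j$. When $\tau_j=\bot$ this follows from the definition of layers, and otherwise it follows from (4.3). In a marginal slot, $\mathcal L$ has at most one layer fewer. Finally, $v$ has at most $W$ bonus layers. So Claim 2 gives
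$$(h-Q)-Q-W\le|\mathcal L|-L\le\kappa,$$
and hence $h\le2W-1<k$.

The big clusters now contradict Lemma 5. Thus statement (4) of Theorem A fails.

## 5. A body with no $n$-reduced covering

### 5.1 The rules

We choose the constants afresh. Let $B=\{g:|g|\le5\}$. Choose $C_0$ so that $C_0$ balls of radius $\frac12$ cover a closed ball of radius $5$ in $X$. Take $Y,m$ from Lemma 1 with $\lambda=36C_0^2$. Use the slots $J=Y$, and put
$$\kappa=8mC_0^2,\quad W=\kappa+1,\quad k=2W,\quad W_0=W+|Y|,\quad R=10+\max_{y\in Y}|y|.$$
Then $|Y|\ge2k$. Choose $C_2$ so that $C_2$ balls of radius $\frac12$ cover a closed ball of radius $4R$. Put
$$N=30C_2^2,\qquad L=2C_2W_0N,\qquad \eta=1/(L+2).$$

By Lemma 4, choose disjoint molecules $F_t\subset\{|a|<1\}$ that depend continuously on $t$ and jointly satisfy (M2). Each consists of:

- a *core* $F_t^0$, with $W_0N$ points if $t$ is starred and $(W_0+W)N$ points otherwise;
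- a *patch* of $N$ points for each $y\in Y$;
- an ordered *dial* of $L+2$ points.

Parametrize by $\omega\in\Theta$ all tuples $(h_y)\in G^Y$ with $d(h_yo,yo)\le3$. Let $V$ be a symmetric open neighbourhood of $e$ whose elements move all points of $\bar B(o,R)$ by less than $\eta$. By Lemma 2(b), choose a continuous $u:\Theta\to V$ such that each map $q_y(\omega)=u(\omega)^{-1}h_y(\omega)$ has thin image. Note that $d(q_y(\omega)o,yo)\le4$.

A *certificate* with *owner* $(g,t)$ is specified by:

- a subset $I\subset Y$, an integer $0\le n\le L+2$, and a parameter $\omega$;
- for each $y\notin I$, a type $t^y$ with $\ell(t^y)=t_y$.

Its *members* are the $g$-translates of the core of $F_t$, of the patches indexed by $I$, and of the first $n$ dial points, together with all points of the sets $gq_y(\omega)F^0_{t^y}$ for $y\notin I$. The pairs $(gq_y(\omega),t^y)$ are its *children*. Its *ball* is $\bar B(go,1+n\eta)$.

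The construction has the following consequence.

> **Placement.** Let $g,t,I,n$ be given. For $y\notin I$, let $(h_y,t^y)$ satisfy $d(h_yo,gyo)\le3$ and $\ell(t^y)=t_y$. Then these pairs are the children of a certificate with data $I,n$ and owner $(g',t)$, where $d(g'o,go)<\eta$.

### 5.2 Realizing the rules with one body

**Proposition 8.** *There is a connected body $K\subset\bar B(o,R)$ with the following properties.*

*(a) The copies $bK$, for $b$ a member of a certificate, cover its ball.*

*(b) Suppose $PK=X$, and each closed ball of radius $R+1$ contains $po$ for at most $L$ elements $p\in P$. Then every point of $X$ is within $\eta$ of the ball of a certificate contained in $P$.*

*Proof.* The certificates with $g=e$ form a compact family $\mathcal C$. Let $\mathcal A$ consist of all $b^{-1}a$, where $b$ is a member of a certificate in $\mathcal C$ and $a$ lies in its owner's core. This set is compact and contains $e$. It is thin, because the molecules have only countably many points in total.

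Parametrize $\{|p|\le R+1\}^L$ by $(p_1(\theta),\dots,p_L(\theta))$, $\theta\in\Theta$. Apply Lemma 3 to the maps $p_i^{-1}$ and the open set $B(o,\eta)$. The resulting set $Z$ is thin. Call $\theta$ *bad* if no certificate contained in $\{p_1(\theta),\dots,p_L(\theta)\}$ has a ball meeting $B(o,\eta)$.

For $z\in Z$, define
$$r(z)=\min\ \max\Big\{d(a^{-1}\xi,z),\ \max_b d(b^{-1}\xi,Z)\Big\}.$$
The minimum is over certificates in $\mathcal C$, points $\xi$ of the ball, and members $a$. The inner maximum is over members $b$ of the same certificate.

We claim that $r(z_i(\theta))>0$ when $\theta$ is bad. Otherwise there are a certificate and a point $\xi$ of its ball with $b^{-1}\xi=z_{i(b)}(\theta_b)$ for every member $b$, where some $\theta_b$ equals $\theta$. Fix $a$ in the owner's core. Lemma 3, applied with $s=b^{-1}a$, shows that every $\theta_b$ equals $\theta$ and that
$$p_{i(b)}(\theta)=gb,\qquad\text{where } g=p_{i(a)}(\theta)a^{-1}.$$
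Also $g\xi=x(\theta)\in B(o,\eta)$. So the $g$-translate of the certificate shows that $\theta$ is not bad.

Let
$$K_0=\bar B(o,R-1)\setminus\bigcup_{z\in Z}B(z,r(z)).$$
To check (a) for $K_0$, take a certificate in $\mathcal C$ and a point $\xi$ of its ball. All the points $b^{-1}\xi$ lie in $\bar B(o,R-1)$. Suppose each lies in some ball $B(z_b,r(z_b))$, and choose the member $a$ that maximizes $r(z_a)$. The definition of $r$ then gives $r(z_a)<r(z_a)$, which is absurd.

The closure $K_1$ of the interior of $K_0$ also satisfies (a), since finitely many boundaries of closed sets have nowhere dense union.

To make the body connected, take a dense sequence in $K_1^\circ\setminus Z$. Join each term to a nearest predecessor by an arc in $B(o,R)\setminus Z$, with diameters tending to zero. This is possible because $Z$ disconnects no ball. Adding sufficiently small closed neighbourhoods of these arcs to $K_1$ gives a connected body $K\subset\bar B(o,R)$ with $K\cap Z\subset K_0$.

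For (b), translate the given point to $o$. List the elements of $P$ with $|p|\le R+1$, with repetitions if necessary, as $p_1(\theta),\dots,p_L(\theta)$. If $\theta$ were bad, no $p_i(\theta)^{-1}x(\theta)$ would lie in $K$. Then $x(\theta)$ would be uncovered. ∎

### 5.3 Every covering can be improved

Suppose that $P\subset G$ represents an $(L+1)$-reduced covering by $K$.

By Placement with $I=Y$ and $n=0$, any ball of radius $\frac12$ can be covered by $2W_0N$ copies. So $L$ copies cover any closed ball of radius $4R$. It follows that each closed ball of radius $3R$ contains $po$ for at most $L$ elements $p\in P$, since otherwise $L+1$ copies could be replaced by $L$. Thus Proposition 8(b) applies, and every certificate in $P$ has $n\le L$. Every modification below removes at most $L$ points.

A *unit* is a pair $v=(g,t)$ with $gF_t^0\subset P$. Its *centre* is $go$, its molecule is $gF_t$, and its *size* is $s(v)=|P\cap gF_t|$. By (M2), the molecules of distinct units share at most one point.

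Fewer than $4C_2$ units have centres in any closed ball of radius $2R$. Indeed, the cores of $4C_2$ units would contain at least $4C_2W_0N-8C_2^2>L$ points. Let $\nu\ge1$ be the largest number of units with centres in a closed ball of radius $1$.

**Removing units.** Let $\mathcal U$ be a set of units with centres in $\bar B(g_0o,1)$. Modify $P$ as follows.

1. Delete the points that lie in the molecule of a unit of $\mathcal U$ and in the molecule of no other unit. There are at least $\sum_{v\in\mathcal U}s(v)-16C_2^2$ of them.
2. Consider each unit outside $\mathcal U$ that has centre in $\bar B(g_0o,2R)$ and owns a certificate in the original $P$. Choose its certificate with the largest $n$. Add the next dial point, and add the patch $y$ whenever the $y$-th child belongs to $\mathcal U$.

Each unit in step 2 now owns a certificate whose radius is larger by $\eta$. The deleted copies lie in $\bar B(g_0o,R+2)$. By Proposition 8, any uncovered point is therefore within $\eta$ of the ball of an original certificate owned by a unit of $\mathcal U$.

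If a unit $(p,t)$ receives the patch $y$, then $g_0\in pyB$. So $p$ determines $y$, and $p\in g_0BY^{-1}$. Hence at most $mC_0\nu$ patches are added. At most $4C_2$ dial points are added. By the choice of $N$, the net saving is at least
$$\sum_{v\in\mathcal U}s(v)-2mC_0\nu N+2.\tag{5.1}$$

First take $|\mathcal U|=\nu$. Restore the covering by covering $\bar B(g_0o,5)$ with $2C_0W_0N$ new copies. This cannot be an improvement, so
$$\nu W_0\le2mC_0\nu+2C_0W_0.$$
Since $W_0\ge4mC_0$, we get $\nu\le4C_0$. By (5.1), **removing a single unit $v$ saves at least $s(v)-\kappa N+2$ copies.**

Now fix a unit $v=(g,t)$. Since $W_0>\kappa$, it must own a certificate, for otherwise its removal would be an improvement. Choose one with the largest $n$, and let $I$ be its set of patches. Then
$$s(v)\ge|F_t^0|+|I|N+n.$$
After removing $v$, it suffices to cover $\bar B(go,1+(n+1)\eta)$.

*The label of $v$ is finite.* Otherwise use the starred type with the same readings, keeping $g$, $I$, $\omega$ and the children, and using $n+1$ dial points. The children are units other than $v$, so their cores are still present. This costs at most $s(v)-WN+1$ copies, which is less than the saving.

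*The set $I$ has fewer than $k$ elements.* By Proposition 8(b), for each $y\in Y$ some unit has centre within $3$ of $gyo$. It is not $v$, since $|y|>5$. Take the ordinary type whose readings are the labels of these units. Placement, with no patches and $n+2$ dial points, restores the covering at a cost of at most $(W_0+W)N+n+2$ copies. This must be at least the saving, so $|I|\le W+\kappa<k$.

For each $y\notin I$, the reading $t_y$ is the label of a unit. Put $\tau_y=t_y$ for these $y$, and let $\tau_y$ be the label of any unit for $y\in I$. Since $|Y|\ge2k$, the units contradict Lemma 5.

Thus statement (5) fails, and Theorem A is proved. ∎
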